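\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theoremmain}{Theorem \ref{theorem:main}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}

\title{Positive binomials in coefficient-free rank two cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P,Q$ be products of arbitrary cluster variables of a rank two cluster algebra $\mathcal A(b,c)$. We prove that $P-Q$ is a subtraction-free Laurent polynomial in every cluster if and only if $Q/P$ is a rational function of $x_1^b,x_2^c$ which is bounded on the positive quadrant. In that case $P-Q$ is even a sum of greedy elements. The Laurent positivity has a quantum refinement, and the criterion fails in rank three.
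\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The combinatorial statement}
Fix integers $b,c\geq 1$, and put $b_k=b$ for odd $k$ and $b_k=c$ for even $k$. The relations
$$x_{k-1}x_{k+1}=1+x_k^{b_k}\qquad(k\in\Z)$$
define the \emph{cluster variables} $x_k\in\Q(x_1,x_2)$, which generate the ring $\mathcal A(b,c)$. Each of them is a Laurent polynomial in each \emph{cluster} $(x_i,x_{i+1})$ \cite{FZ}. Dupont \cite{Dup} proved that its coefficients are nonnegative.

We determine all the binomials in the $x_k$ which have this property. By a \emph{monomial} we mean a finite product $\prod_k x_k^{e_k}$ with $e_k\in\N$. Its factors need not lie in one cluster; if they do, it is a \emph{cluster monomial}. The greedy elements of Lee, Li and Zelevinsky are recalled in Section \ref{section:background}.

\begin{theoremmain}
Let $b,c\geq1$ and let $P,Q$ be monomials. The following are equivalent:
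\begin{enumerate}
\item[(a)] $P-Q$ is an $\N$-linear combination of greedy elements;
\item[(b)] $P-Q\in\N[x_i^{\pm1},x_{i+1}^{\pm1}]$ for every $i\in\Z$;
\item[(c)] in some cluster, every Laurent monomial occurring in $Q$ occurs in $P$;
\item[(d)] $Q/P$ lies in $\Q(x_1^b,x_2^c)$ and is bounded for $(x_1,x_2)\in\R_{>0}^2$.
\end{enumerate}
\end{theoremmain}

Thus an inclusion of supports in one cluster forces an inequality between all the coefficients in all clusters. The conditions amount to an inclusion of two explicit polygons (Proposition \ref{prop:order}). Dupont's theorem is the case of (c)$\Rightarrow$(b) in which $P=x_k(x_ix_{i+1})^N$, with $N$ large, and $Q$ is a Laurent monomial occurring in $P$. Applying the theorem to $P^{bc}$ and $Q^{bc}$ shows that every ratio $Q/P$ which is bounded on $\R_{>0}^2$ is bounded by $1$.

\subsection*{Positivity and bounded ratios in cluster algebras}
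Positivity of a single cluster variable is now known in every rank, by Lee and Schiffler \cite{LS} in the skew-symmetric case and by Gross, Hacking, Keel and Kontsevich \cite{GHKK} in the skew-symmetrizable case. Quantum positivity is due to Davison \cite{Dav} in the skew-symmetric case, to Rupel in rank two (see \cite{Rup}) and to Tang \cite{T1} in rank three. In rank two, the greedy basis \cite{LLZ1} is the theta basis \cite{CGM}, so every monomial is a sum of greedy elements by \cite{GHKK}; for quantum greedy elements see \cite{LLRZ,T2}. For the Newton polygons of cluster variables and their saturation, see \cite{SZ,LP}. These results do not compare the coefficients of two monomials.

The closest work is by Gekhtman, Greenberg and Soskin \cite{GGS}. Motivated by inequalities between minors of totally positive matrices, they posed the problem of describing the bounded ratios of cluster variables and asked whether such ratios are subtraction-free. In finite type and full rank they showed that the cone of bounded ratios is generated by ratios read off from the exchange relations. They deduced the bound $1$ and a sufficient condition for being subtraction-free. In rank two this concerns $bc\leq3$, so the main novelty of Theorem \ref{theorem:main} lies in the range $bc\geq4$. For $bc\geq5$, property (a) is strictly stronger than (b) for general elements of $\mathcal A(b,c)$ \cite{LLZ2}. A related comparison, for quiver Grassmannians of type $A$ under degeneration, is proved in \cite{CEFF}.

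We also prove a quantum form of (b), for products taken in an order adapted to the cluster (Theorem \ref{theorem:quantum}). We do not claim a quantum form of (a). Example \ref{exmp:three} shows that the criterion does not extend to coefficient-free cluster algebras of rank three.

\subsection*{Plan of the paper}
Section \ref{section:background} collects the background. In Section \ref{section:diagrams} we attach spaces of alternating polynomials to a Young diagram. They grow with the diagram, and mutation acts on them by a Hodge star. In Section \ref{section:monomials} we show that their dimensions are the Laurent coefficients of monomials. This gives the equivalence of (b), (c) and (d) without any earlier positivity theorem. Section \ref{section:greedy} proves (a) and ends with examples.

The spaces are modelled on the Euler classes of quiver Grassmannians in products of Grassmannians (compare \cite{CEFR,CEFF}) and on the shuffle product of \cite{KS}, but the proofs use no geometry.

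\section{Quantum cluster variables and greedy elements}\label{section:background}

\subsection{Quantum cluster variables}
Following \cite{BZ,LLRZ}, consider the skew field generated over $\Q(v)$ by $X_1,X_2$ with $X_2X_1=v^2X_1X_2$, and define $X_k$ by
$$X_{k+1}X_{k-1}=1+v^{b_k}X_k^{b_k}.$$
Then $X_{k+1}X_k=v^2X_kX_{k+1}$ for all $k$. Any $(X_i,X_{i+1})$ can therefore serve as the initial cluster, with $(b_i,b_{i+1})$ in place of $(b,c)$. The map $X_k\mapsto X_{3-k}$ is an anti-isomorphism which exchanges $b$ and $c$; we call it the \emph{symmetry}. We write $\doteq$ for equality up to a power of $v$. All identities below hold, with the same proofs, for $v=1$ and $X_k=x_k$.

\subsection{Greedy elements}
For $a\in\Z^2$ put $x^{-a}=x_1^{-a_1}x_2^{-a_2}$. We call $a$ \emph{imaginary} if $a_1,a_2>0$ and $ca_1^2+ba_2^2<bc\,a_1a_2$. The following facts are used only for (a).

\begin{theorem}[\cite{LLZ1,SZ}]\label{theorem:LLZ}
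The ring $\mathcal A(b,c)$ has a $\Z$-basis of \emph{greedy elements}
$$x[a]=x^{-a}\sum_{p,q\geq0}\gamma(p,q)\,x_1^{bp}x_2^{cq},\qquad\gamma(0,0)=1,\quad a\in\Z^2,$$
with the following properties.
\begin{enumerate}
\item The basis is independent of the initial cluster, contains the cluster monomials, and is subtraction-free in every cluster. If $a_1\leq0$ or $a_2\leq0$, then $x[a]$ is a monomial in $(x_0,x_1)$, $(x_1,x_2)$ or $(x_2,x_3)$.
\item Let $a_1,a_2>0$ and $(p,q)\neq(0,0)$. If $ca_1q\geq ba_2p$, the coefficient of $t^q$ in $(1+t)^{-\max(a_1-bp,0)}\sum_l\gamma(p,l)t^l$ is zero. If $ca_1q\leq ba_2p$, the coefficient of $u^p$ in $(1+u)^{-\max(a_2-cq,0)}\sum_l\gamma(l,q)u^l$ is zero.
\item If $bc\geq5$, then $x[a]$ is a cluster monomial unless $a$ is imaginary.
\item If $bc\leq4$, an element of $\mathcal A(b,c)$ which is subtraction-free in every cluster is an $\N$-linear combination of greedy elements.
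\end{enumerate}
\end{theorem}

\section{Diagrams and alternating polynomials}\label{section:diagrams}

\subsection{The spaces $V_D$}
Order $\R^2$ componentwise. A \emph{diagram} is a finite nonempty lower set $D\subset\N^2$. Its \emph{size} is the pair $(m,n)$ of largest integers such that $(m,0),(0,n)\in D$.

Take variables $y_1,\dots,y_p$ of degree $b$ and $z_1,\dots,z_q$ of degree $c$, and put $\varphi(y,z)=y^c+z^b$. \emph{Alternating} means alternating in the $y_i$ and in the $z_j$ separately. Let $E(p,q)$ be the space of alternating Laurent polynomials over $\Q$ in which all exponents are negative. For a Laurent polynomial $f$, let $[f]_-$ be the sum of its terms in which all exponents are negative.

\begin{defi}
Let $D$ have size $(m,n)$. We denote by $M_D(p,q)$ the $\Q[y_1,\dots,y_p,z_1,\dots,z_q]$-module generated by the Laurent polynomials
$$g_{\alpha,\beta}=\prod_iy_i^{-\alpha_i}\prod_jz_j^{-\beta_j}\prod_{(i,j)\,:\,(\alpha_i,\beta_j)\notin D}\varphi(y_i,z_j),\qquad 0\leq\alpha_i\leq m,\quad 0\leq\beta_j\leq n.$$
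We set $V_D(p,q)=M_D(p,q)\cap E(p,q)$. This is a graded space. With $h_{p,q}=\sum_kv^{2k}\dim V_D(p,q)_k$, we put
$$X_D=v^{mn}\sum_{p,q}h_{p,q}\,v^{bp+cq}X_1^{bp-n}X_2^{cq-m},\qquad F_D(u,t)=\sum_{p,q}\dim V_D(p,q)\,u^pt^q.$$
\end{defi}

Only $p\leq m$ and $q\leq n$ contribute to these sums. The symmetry transposes $D$. If $D'\subset D$, each generator for $D'$ is a multiple of a generator for $D$. Hence
\begin{equation}\label{eq:mono}
D'\subset D\quad\Longrightarrow\quad V_{D'}(p,q)\subset V_D(p,q).
\end{equation}
The module $M_D(p,q)$ is stable under permutations of the $y_i$ and of the $z_j$. The form of the generators also gives the following facts, and their analogues for $y_p$:
\begin{enumerate}
\item[(i)] the coefficient of $z_q^k$ in an element of $M_D(p,q)$ lies in $M_D(p,q-1)$;
\item[(ii)] $z_q^kM_D(p,q-1)\subset M_D(p,q)$ for $k\geq0$.
\end{enumerate}
So $M_D(p,q)$ is stable under deleting the terms in which a given variable has a nonnegative exponent. In particular $V_D(p,q)$ consists of the $[f]_-$ with $f\in M_D(p,q)$ alternating.

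A \emph{profile} of size $(m,n)$ is a finite union $\Gamma$ of convex lattice polygons, possibly degenerate, which lies in $[0,m]\times[0,n]$ and contains $(m,0)$ and $(0,n)$. Examples are the set $J(m,n)=\{(m,0),(0,n)\}$ and its convex hull $I(m,n)$. Minkowski sums of profiles are profiles. Let $D(\Gamma)$ be the diagram of the points of $\N^2$ which are dominated by a point of $\Gamma$. We write $V_\Gamma,X_\Gamma,F_\Gamma$ for the objects attached to $D(\Gamma)$.

Put $\Gamma^-=(\Gamma-\R_{\geq0}(0,1))\cap\Z^2$. Every point of $\Gamma^-$ is dominated by a point of $D(\Gamma)$, and the converse also holds. Indeed, let $(\alpha,\beta)\in D(\Gamma)$ be dominated by a point $\xi$ of one of the polygons, and let $\xi'$ be a highest vertex of that polygon. Either $\xi'$ dominates $(\alpha,\beta)$, or the segment $[\xi',\xi]$ passes weakly above $(\alpha,\beta)$. When $\Gamma$ is convex, $D(\Gamma)=\Gamma^-\cap\N^2$.

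\subsection{Adding a segment}
For $N\geq0$, let $V^N_\Gamma(p,q)$ be the space of alternating elements of $M_{D(\Gamma)}(p,q)$ whose $y$-exponents are negative and whose $z$-exponents are less than $N$. Put
$$H_p^N(\tau)=\sum_{q,k}\dim V^N_\Gamma(p,q)_k\,v^{2k}\tau^q,\qquad H_p=H_p^0,\qquad \pi_N(\tau)=\prod_{k=0}^{N-1}(1+v^{2ck}\tau).$$
We shall evaluate these at $\tau=v^cX_2^c$. Then $X_1^{-1}\tau=v^{2c}\tau X_1^{-1}$, and
\begin{equation}\label{eq:rows}
X_3^N=\pi_N(\tau)X_1^{-N},\qquad X_\Gamma=v^{mn}\sum_pv^{bp}X_1^{bp-n}H_p(\tau)X_2^{-m}.
\end{equation}

\begin{lem}\label{lem:segment}
We have $H_p^N=\pi_NH_p$. Moreover $X_{\Gamma+I(0,1)}\doteq X_\Gamma X_3$ and $X_{\Gamma+I(1,0)}\doteq X_0X_\Gamma$.
\end{lem}
\begin{proof}
By (i), taking the coefficient of $z_q^N$ maps $V_\Gamma^{N+1}(p,q)$ to $V_\Gamma^N(p,q-1)$. The kernel is $V^N_\Gamma(p,q)$. The map is onto, since by (ii) we may antisymmetrize $z_q^Nf$. Hence $H_p^{N+1}=(1+v^{2cN}\tau)H_p^N$.

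For $\beta\geq1$, the point $(\alpha,\beta)$ lies in $D(\Gamma+I(0,1))$ if and only if $(\alpha,\beta-1)\in D(\Gamma)$. For the larger diagram, a generator with $\beta_j=0$ is a multiple of one with $\beta_j=1$. So $V_{\Gamma+I(0,1)}(p,q)=(z_1\cdots z_q)^{-1}V^1_\Gamma(p,q)$, and $H_p(\tau)$ is replaced by $(1+v^{-2c}\tau)H_p(v^{-2c}\tau)$. By \eqref{eq:rows} this gives $X_{\Gamma+I(0,1)}=v^{-m}X_\Gamma X_3$. The last formula follows by symmetry.
\end{proof}

\subsection{Mutation}
Write $X^{(i)}_\Gamma$ for the element defined like $X_\Gamma$ from the cluster $(X_i,X_{i+1})$. For $\Gamma$ of size $(m,n)$, let $\sigma\Gamma$ be its image under
$$\sigma(\xi,\eta)=(m-\xi,\ \eta+b\xi-n).$$
This operation commutes with Minkowski sums. It sends $I(m,n)$ to $I(m,bm-n)$ and $J(m,n)$ to $J(m,bm-n)$.

\begin{lem}\label{lem:mutation}
Suppose that $\sigma\Gamma$ is a profile of size $(m,n')$, where $n'=bm-n$, and let $\Gamma'$ be its transpose. Then $X_\Gamma=X^{(2)}_{\Gamma'}$.
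\end{lem}
\begin{proof}
Fix $p\leq m$ and $q$, and put $p'=m-p$ and $\varepsilon=n-bp=bp'-n'$. Let $R=\Q[z_1,\dots,z_q]$, let $\tilde R$ be the corresponding Laurent ring, and let $A=y^{-m}\tilde R[y]/\tilde R[y]$. For $r\in\{0,\dots,m\}^q$ put
$$\varphi_\alpha=\prod_{j\,:\,r_j<\alpha}\varphi(y,z_j),\qquad e_\alpha=y^{-\alpha}\varphi_\alpha\in A\qquad(1\leq\alpha\leq m).$$
The $e_\alpha$ form an $\tilde R$-basis of $A$, triangular with respect to the $y^{-\alpha}$, of determinant $\prod_jz_j^{b(m-r_j)}$. Let $A_r$ be their $R$-span. As $ye_1=0$ and $ye_\alpha\in R[y]e_{\alpha-1}$, induction on $\alpha$ shows that $A_r$ is an $R[y]$-module. Therefore $A_r$ increases with $r$.

Let $W_\Gamma(p)\subset\bigwedge^pA$ consist of the elements of $M_{D(\Gamma)}(p,q)$ which are alternating in the $y_i$ and have negative $y$-exponents. If $r_j$ is maximal with $(r_j,\beta_j)\in D(\Gamma)$, then $g_{\alpha,\beta}$ has image $z^{-\beta}e_{\alpha_1}\otimes\dots\otimes e_{\alpha_p}$ in $A^{\otimes p}$, with $e_0=0$. Since $D(\Gamma)$ and $\Gamma^-$ dominate each other, we get
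\begin{equation}\label{eq:W}
W_\Gamma(p)=\sum_{(r_1,\beta_1),\dots,(r_q,\beta_q)\in\Gamma^-}z^{-\beta}\,{\textstyle\bigwedge^p}A_r .
\end{equation}

Let $\langle f,g\rangle$ be the coefficient of $y^{-m-1}$ in $fg$. This is a perfect pairing on $A$. Multiplication by $\theta=\prod_j\varphi(y,z_j)$ is invertible on $A$, and $\theta^{-1}A_{m-r}$ has the $R$-basis $y^{\gamma-m-1}/\varphi_\gamma$, $1\leq\gamma\leq m$. The pairing of $e_\alpha$ with this element is the coefficient of $y^{\alpha-\gamma}$ in the power series $\varphi_\alpha/\varphi_\gamma$. It is $0$ for $\alpha<\gamma$ and $1$ for $\alpha=\gamma$. For $\alpha>\gamma$ it lies in $R$, because $\varphi_\gamma$ divides $\varphi_\alpha$. So $\theta^{-1}A_{m-r}$ is the $R$-span of the basis dual to $(e_\alpha)$.

Define the Hodge star $*:\bigwedge^pA\to\bigwedge^{p'}A$ by $f\wedge g=\langle *f,g\rangle\,y^{-1}\wedge\dots\wedge y^{-m}$. The previous paragraph gives
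$$*\bigl({\textstyle\bigwedge^p}A_r\bigr)=\prod_jz_j^{b(m-r_j)}\cdot{\textstyle\bigwedge^{p'}}(\theta^{-1}A_{m-r}).$$
Let $T$ be the bijection obtained by following $*$ with multiplication by
$$\prod_{j=1}^q\Bigl(z_j^{-n'}\prod_{i=1}^{p'}\varphi(y_i,z_j)\Bigr).$$
It maps the summand of \eqref{eq:W} indexed by the points $(r_j,\beta_j)$ onto the summand of $W_{\sigma\Gamma}(p')$ indexed by the points $\sigma(r_j,\beta_j)$. As $\sigma(\Gamma^-)=(\sigma\Gamma)^-$, we obtain $TW_\Gamma(p)=W_{\sigma\Gamma}(p')$.

The map $T$ commutes with permutations of the $z_j$. It raises the top exponent of $z_j$ by exactly $\varepsilon$: the $j$-th factor above has leading term $z_j^\varepsilon$, while $*$ and the other factors are injective and do not involve $z_j$. For large $N$ it therefore identifies $V_\Gamma^N(p,q)$ with $V_{\sigma\Gamma}^{N+\varepsilon}(p',q)$. It is homogeneous of degree $\nu/2+cq\varepsilon$, where $\nu=b(m+1)(p-p')$. Writing $H'$ for the polynomials of $\sigma\Gamma$, Lemma \ref{lem:segment} gives
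\begin{equation}\label{eq:H}
\pi_{N+\varepsilon}(\tau)H'_{p'}(\tau)=v^\nu\,\pi_N(v^{2c\varepsilon}\tau)H_p(v^{2c\varepsilon}\tau).
\end{equation}
Multiply on the right by $X_1^{-N-\varepsilon}$, use \eqref{eq:rows} and cancel $X_3^N$. We find $H'_{p'}(\tau)X_3^\varepsilon=v^\nu X_1^{-\varepsilon}H_p(\tau)$. Hence
$$X^{(2)}_{\Gamma'}=\sum_pv^{mn'+bp'}X_2^{-m}H'_{p'}(\tau)X_3^{\varepsilon}=\sum_pv^{mn'+bp'+\nu+2m\varepsilon}X_1^{-\varepsilon}H_p(\tau)X_2^{-m}.$$
The last exponent of $v$ equals $mn+bp$, so this is $X_\Gamma$.
\end{proof}

\section{Realizing monomials by polygons}\label{section:monomials}

Put $s_i(m,n)=(b_im-n,m)$. For $k\neq i,i+1$, define $\delta^{(i)}_k\in\Z^2$ by
$$\delta^{(i)}_{i+2}=(0,1),\qquad\delta^{(i)}_{i-1}=(1,0),\qquad\delta_k^{(i+1)}=s_i\delta_k^{(i)}\quad(k\neq i,i+1,i+2).$$

If $bc\geq4$, let $K_i=\Z\setminus\{i,i+1\}$. In this case $s_i$ carries the inequalities $0\leq\sqrt{b_{i+1}}\,n\leq\sqrt{b_i}\,m$ to the same inequalities for $i+1$. Together with the symmetry, this shows that $\delta_k^{(i)}\in\N^2$ for $k\in K_i$.

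If $bc=1,2,3$, put $h=3,4,6$ respectively. The sequence of cluster variables has period $h+2$ \cite{FZ,BZ}, and we let $K_i=\{i+2,\dots,i+h+1\}$. Direct computation again gives $\delta_k^{(i)}\in\N^2$ for $k\in K_i$.

\begin{prop}\label{prop:product}
Let $e_k\in\N$, $k\in K_i$, be almost all zero, and let $\Gamma=\sum_ke_kI(\delta_k^{(i)})$. Let $\Gamma_0=J(a_2,a_1)$, where $a$ is zero or is imaginary for the parameters $(b_i,b_{i+1})$. Then
$$X^{(i)}_{\Gamma+\Gamma_0}\doteq\bigl(X_{i-1}^{e_{i-1}}X_{i-2}^{e_{i-2}}\cdots\bigr)\,X^{(i)}_{\Gamma_0}\,\bigl(\cdots X_{i+3}^{e_{i+3}}X_{i+2}^{e_{i+2}}\bigr),$$
where only indices in $K_i$ occur. Moreover, the support of $F_\Gamma$ is $D(\Gamma)$.
\end{prop}
\begin{proof}
We use induction on $\sum e_k$, for all $i$ at once. The map $s_i$ carries the form $b_im^2+b_{i+1}n^2-bcmn$ to the same form for $i+1$, and it retains one coordinate. So the hypothesis on $\Gamma_0$ is preserved by $s_i$ and by its inverse. By Lemma \ref{lem:mutation}, the formulas for the clusters $i$ and $i+1$ are then equivalent, provided that no factor has index $i$, $i+1$ or $i+2$.

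If some factor has index $k\geq i+2$, take the smallest such $k$, move to the cluster $(X_{k-2},X_{k-1})$, and remove the last factor by Lemma \ref{lem:segment}. Otherwise take the largest index $k$ of a factor, move to $(X_{k+1},X_{k+2})$, and remove the first factor. This proves the formula.

The same induction shows that the support of $F_\Gamma$ lies in $D(\Gamma)=\Gamma^-\cap\N^2$. Indeed, adding a segment multiplies $F_\Gamma$ by $1+t$ or $1+u$. Also, by \eqref{eq:H} at $v=1$, the map $\sigma$ sends the highest point of the support of $F_\Gamma$ above $p$ to the highest point of the support of $F_{\sigma\Gamma}$ above $m-p$.

Conversely, if $(p,q)\in D(\Gamma)$, then $D(\Gamma)$ contains the rectangular diagram of size $(p,q)$. By \eqref{eq:mono} and Lemma \ref{lem:segment}, $F_\Gamma\geq(1+u)^p(1+t)^q$ coefficientwise.
\end{proof}

Take $i=1$ and write $\delta_k^{(1)}=\delta_k=(m_k,n_k)$. For a monomial $P=x_1^{e_1}x_2^{e_2}\prod_{k\in K_1}x_k^{e_k}$, put
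$$\Gamma_P=\sum_{k\in K_1}e_kI(\delta_k),\qquad\Lambda_P=\sum_{k\in K_1}e_k\operatorname{conv}\{(0,0),(m_k,0),(0,n_k)\}.$$
The polygon $\Lambda_P$ consists of the points of $\R_{\geq0}^2$ dominated by a point of $\Gamma_P$. If $\Gamma_P$ has size $(m,n)$, Proposition \ref{prop:product} gives
\begin{equation}\label{eq:P}
P=x^{-d(P)}F_{\Gamma_P}(x_1^b,x_2^c),\qquad d(P)=(n-e_1,\ m-e_2),
\end{equation}
and the support of $F_{\Gamma_P}$ is $\Lambda_P\cap\Z^2$. We write $Q\preceq P$ if there are integers $r,s$ such that
$$d(P)-d(Q)=(br,cs)\qquad\text{and}\qquad\Lambda_Q+(r,s)\subset\Lambda_P.$$

\begin{prop}\label{prop:order}
The relation $Q\preceq P$ does not depend on the initial cluster. It is equivalent to each of the conditions \textup{(b)}, \textup{(c)} and \textup{(d)}.
\end{prop}
\begin{proof}
Suppose that $Q\preceq P$. Then $r,s\geq0$, and the diagram of $\Gamma^+=\Gamma_Q+I(r,0)+I(0,s)$ is contained in $D(\Gamma_P)$. By \eqref{eq:mono} and Lemma \ref{lem:segment}, we have coefficientwise
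$$F_{\Gamma_P}\geq F_{\Gamma^+}=(1+u)^r(1+t)^sF_{\Gamma_Q}\geq u^rt^sF_{\Gamma_Q}.$$
By \eqref{eq:P}, $P-Q$ is subtraction-free in $(x_1,x_2)$. This implies (d), and (c) for this cluster.

Conversely, (c) for this cluster gives $Q\preceq P$ by \eqref{eq:P}. Under (d) we can write $Q/P=u^rt^sF_{\Gamma_Q}/F_{\Gamma_P}$ with integers $r,s$, where $u=x_1^b$ and $t=x_2^c$. Boundedness along the curves $(u,t)=(T^\alpha,T^\beta)$, $T\to\infty$, for all real $\alpha,\beta$, gives $\Lambda_Q+(r,s)\subset\Lambda_P$.

It remains to note that (d) is independent of the cluster. By the exchange relations, neither the field $\Q(x_i^{b_i},x_{i+1}^{b_{i+1}})$ nor the locus $x_i,x_{i+1}>0$ depends on $i$.
\end{proof}

Put $P^\circ=(X_0^{e_0}X_{-1}^{e_{-1}}\cdots)(\cdots X_4^{e_4}X_3^{e_3})$, with indices in $K_1$. A \emph{lift} of $P$ is an element $MP^\circ M'$ which specializes to $P$ at $v=1$, where $M,M'$ are Laurent monomials in $v,X_1,X_2$.

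\begin{theorem}\label{theorem:quantum}
If $Q\preceq P$, then for every lift $\hat P$ of $P$ there is a lift $\hat Q$ of $Q$ such that $\hat Q$ and $\hat P-\hat Q$ are $\N[v^{\pm1}]$-linear combinations of the $X_1^iX_2^j$.
\end{theorem}
\begin{proof}
Write $\geq$ for coefficientwise comparison in the monomials $v^kX_1^iX_2^j$. By Proposition \ref{prop:product}, $P^\circ\doteq X_{\Gamma_P}$ and $Q^\circ\doteq X_{\Gamma_Q}\geq0$. The inclusion \eqref{eq:mono} is graded, so $v^{-mn}X_1^nX_DX_2^m$ increases with $D$. Comparing $\Gamma_P$ with $\Gamma^+$ gives $\hat P\geq MX_0^rQ^\circ X_3^sM'$ for suitable Laurent monomials $M,M'$. Now keep only the term $v^bX_2^{-1}X_1^b$ of each $X_0$ and the term $v^cX_2^cX_1^{-1}$ of each $X_3$. At $v=1$ these are the two inequalities of the previous proof, so the result is a lift of $Q$.
\end{proof}

\section{Greedy expansions of binomials}\label{section:greedy}

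\subsection{Creation and annihilation operators}
Let $d\in\Z^2$. A \emph{$d$-module} is a finite-dimensional subspace $U=\bigoplus U(p,q)$ of $\bigoplus E(p,q)$ which is stable under the following operators:
\begin{enumerate}
\item $f\mapsto[wf]_-$, where $w=\sum_iy_i^k$ or $w=\sum_jz_j^k$ with $k\geq1$;
\item taking the coefficient of a power of $y_p$ or of $z_q$;
\item the operators $C_k:E(p,q)\to E(p+1,q)$, for $k\geq-d_2$, given by
$$C_kf=\sum_{i=1}^{p+1}(-1)^{p+1-i}\Bigl[y_i^k\prod_j\varphi(y_i,z_j)\,f(y_1,\dots,\widehat{y_i},\dots,y_{p+1};z)\Bigr]_-,$$
and the analogous operators $E(p,q)\to E(p,q+1)$, for $k\geq-d_1$.
\end{enumerate}
Put $\chi_d(U)=x^{-d}\sum\dim U(p,q)\,x_1^{bp}x_2^{cq}$. If $D$ has size $(m,n)$, then $V_D$ is a $d$-module for all $d\leq(n,m)$, by (i) and the form of the generators. Another $d$-module is given by
$$L_d(p,q)=\Bigl\{\Bigl[f\prod_iy_i^{-d_2}\prod_jz_j^{-d_1}\prod_{i,j}\varphi(y_i,z_j)\Bigr]_-\ :\ f\text{ an alternating polynomial}\Bigr\}.$$
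It is spanned by the images of $1$ under products of the operators (3), so it lies in every $d$-module containing $1$. Put $\ell_d=\chi_d(L_d)$. For $d\in\N^2$ we have $L_d=V_{J(d_2,d_1)}$, because the generators with some $\alpha_i=0$ or $\beta_j=0$ do not contribute to $[\,\cdot\,]_-$.

The next proof is an instance of the usual highest weight argument.

\begin{prop}\label{prop:modules}
If $U'\subset U$ are $d$-modules, then $\chi_d(U)-\chi_d(U')$ is a sum of elements $\ell_e$ with $e\in d-(b\N\times c\N)$.
\end{prop}
\begin{proof}
We use induction on $\dim U/U'$. Choose $(r,s)$ with $U(r,s)\neq U'(r,s)$ and $r+s$ minimal. The operators (1) commute and are nilpotent. So there is a nonzero linear form $\lambda$ on $U(r,s)$ which vanishes on $U'(r,s)$ and on their images. It kills $[wf]_-$ for every $f\in U(r,s)$ and every polynomial $w$ without constant term which is symmetric in each set of variables.

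Expand $f\in U(r+p,s+q)$ in the variables $y_i$, $i>r$, and $z_j$, $j>s$. The coefficients lie in $U(r,s)$. Applying $\lambda$ to them gives an element $\Phi f\in E(p,q)$. Let $\Phi$ be zero on the other components of $U$. Then $\Phi$ kills $U'$ and commutes with the operators (1) and (2).

We claim that $\Phi C_k=C_{k+cs}\Phi$. Consider first the sum of the terms with $i\leq r$ in $C_kf$. Its coefficients in the above expansion are combinations of elements $C_{k'}f'$ with $k'\geq k$ and $f'\in U(r-1,s)=U'(r-1,s)$. They are killed by $\lambda$. In a term with $i>r$, the choice of $\lambda$ allows us to replace $\prod_{j\leq s}\varphi(y_i,z_j)$ by $y_i^{cs}$. This proves the claim. For the operators which create a variable $z_j$, the shift is $br$.

Thus $\Phi(U)$ is an $e$-module for $e=d-(br,cs)$. It contains $1$, and hence $L_e$. In the chain of $d$-modules
$$U'\subset\ker\Phi\subset\Phi^{-1}(L_e)\subset U,$$
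the middle step contributes $\ell_e$, and induction applies to the other two.
\end{proof}

Put $\rho_e=x_3^{e_1}x_2^{-e_2}=x^{-e}(1+x_2^c)^{e_1}$ and $\kappa_e=x_0^{e_2}x_1^{-e_1}=x^{-e}(1+x_1^b)^{e_2}$. The bound in the next proof has the same form as the one conjectured for triangular bases in \cite{LLRZ}.

\begin{lem}\label{lem:degree}
Let $a$ be imaginary. Then $\ell_a$ is a linear combination of the $\rho_{a-(bp,cq)}$ with $p,q\geq0$ and
$$ba_2p-ca_1q\geq bp^2+cq^2-bcpq.$$
The same holds for the $\kappa_{a-(bp,cq)}$, with the left-hand side replaced by its negative.
\end{lem}
\begin{proof}
A nonzero homogeneous element of $E(p,q)$ has degree at most $-b\binom{p+1}2-c\binom{q+1}2$. A nonzero homogeneous alternating polynomial has degree at least $b\binom p2+c\binom q2$. So $L_{(n,m)}(p,q)\neq0$ implies $bp^2+cq^2+bcpq\leq bmp+cnq$. By Lemma \ref{lem:mutation},
$$\ell_a=\sum_{p,q\geq0}\dim L_{(ba_2-a_1,\,a_2)}(a_2-p,q)\;\rho_{a-(bp,cq)}.$$
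Substitution gives the stated inequality. The second assertion follows by symmetry.
\end{proof}

\subsection{Equal denominators}
We read off a greedy coefficient after multiplying by $\ell_a$ with $a$ large. This imitates the way in which a theta coefficient is read off at a nearby generic point in \cite{GHKK}.

\begin{prop}\label{prop:equal}
Let $bc\geq5$ and $Q\preceq P$. Suppose that, in some cluster, either $d(P)=d(Q)$ or the first coordinate of $d(P)$ is at most $0$. Then $P-Q$ is an $\N$-linear combination of greedy elements.
\end{prop}
\begin{proof}
Write $P-Q=\sum_g\alpha_gx[g]$. By Theorem \ref{theorem:LLZ}(1) and (2), a monomial $x_1^ix_2^j$ with $i,j\geq0$ occurs in no greedy element other than itself. The same is true in every cluster. So if $x[g]$ is a cluster monomial, then $\alpha_g$ is a Laurent coefficient of $P-Q$, and $\alpha_g\geq0$ by Proposition \ref{prop:order}.

Take the cluster of the hypothesis as the initial one, put $d=d(P)$, and let $g$ be imaginary with $\alpha_g\neq0$. By triangularity, every $e$ with $\alpha_e\neq0$ lies in $\Omega=d-(b\N\times c\N)$. Hence $d_1\geq g_1>0$, and so $d(Q)=d$ and $\Lambda_Q\subset\Lambda_P$. Let $B$ be the finite set of $e\in\Omega$ with $e\geq g$. For a large integer $N$ put
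$$a=(N^2g_1+N,\ N^2g_2),\qquad\omega(e)=a_2e_1-a_1e_2=N^2(g_2e_1-g_1e_2)-Ne_2.$$
Then $a$ and the vectors $a+e$, $e\in B$, are imaginary. Every nonzero $e\in\N^2$ with $e\leq d-g$ satisfies $|\omega(e)|\geq N$. For $e\in B\setminus\{g\}$, we have $\omega(e)<\omega(g)$ if $e_2/e_1\geq g_2/g_1$, and $\omega(e)>\omega(g)$ otherwise.

Let $\Gamma_0=J(a_2,a_1)$. Then $V_{\Gamma_Q+\Gamma_0}\subset V_{\Gamma_P+\Gamma_0}$ are $(d+a)$-modules. By Proposition \ref{prop:product}, their characters $\chi_{d+a}$ are $Q\ell_a$ and $P\ell_a$. Proposition \ref{prop:modules} gives
$$P-Q=\sum_{e\in\Omega}N_eY_e,\qquad N_e\in\N,\qquad Y_e=\ell_{a+e}/\ell_a.$$
We shall show that $\alpha_g=N_g$.

Work in the quotient of $x^{-d}\Z[[x_1^b,x_2^c]]$ obtained by discarding the terms $x^{-e}$ with $e\notin B$. Each of $Y_e$, $x[e]$, $\rho_e$, $\kappa_e$ is $x^{-e}$ times a series with constant term $1$. So each family, indexed by $B$, is a basis of this quotient, and its members indexed by $\Omega\setminus B$ vanish. Let $\lambda$ be the coefficient of $Y_g$ in the basis $(Y_e)$.

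Let $e\in B\cup\{0\}$, and consider a term $\rho_{a+e-(bp,cq)}$ of $\ell_{a+e}$ with $0\neq(bp,cq)\leq d-g$. By Lemma \ref{lem:degree}, $\omega(bp,cq)$ is bounded below independently of $N$. It is therefore positive. Since $\rho_e\rho_{e'}=\rho_{e+e'}$, it follows that for $e\in B$ the difference $Y_e-\rho_e$ is a combination of the $\rho_{e'}$ with $\omega(e')<\omega(e)$. Likewise $Y_e-\kappa_e$ is a combination of the $\kappa_{e'}$ with $\omega(e')>\omega(e)$. Inverting these triangular relations gives $\lambda(\rho_g)=1$ and, for $e\in B\setminus\{g\}$,
$$\lambda(\rho_e)=0\ \text{ if }\ e_2/e_1\geq g_2/g_1,\qquad\lambda(\kappa_e)=0\ \text{ if }\ e_2/e_1<g_2/g_1.$$

All vectors in $B$ have positive coordinates. So Theorem \ref{theorem:LLZ}(2) says that, in our quotient, $x[e]-\rho_e$ is a combination of the $\rho_{e'}$ with $e'_2/e'_1>e_2/e_1$, and $x[e]-\kappa_e$ is a combination of the $\kappa_{e'}$ with $e'_2/e'_1<e_2/e_1$. Use the first expansion when $e_2/e_1\geq g_2/g_1$ and the second otherwise. We find $\lambda(x[g])=1$, and $\lambda(x[e])=0$ for $e\neq g$. Hence $\alpha_g=\lambda(P-Q)=N_g\geq0$.
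\end{proof}

\subsection{The main theorem}
It remains to remove the hypothesis on denominators.

\begin{theorem}\label{theorem:main}
Let $b,c\geq1$ and let $P,Q$ be monomials. The following are equivalent:
\begin{enumerate}
\item[(a)] $P-Q$ is an $\N$-linear combination of greedy elements;
\item[(b)] $P-Q\in\N[x_i^{\pm1},x_{i+1}^{\pm1}]$ for every $i\in\Z$;
\item[(c)] in some cluster, every Laurent monomial occurring in $Q$ occurs in $P$;
\item[(d)] $Q/P$ lies in $\Q(x_1^b,x_2^c)$ and is bounded for $(x_1,x_2)\in\R_{>0}^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:order} and Theorem \ref{theorem:LLZ}(1) and (4), we need only prove (a) when $bc\geq5$ and $Q\preceq P$. After a shift of indices, all factors of $P$ and $Q$ have their indices in an interval $[6,K]$. If $P=1$ then $Q=1$, so assume $P\neq1$.

The definition of the $\delta_k$ gives $\delta_{k-1}+\delta_{k+1}=b_k\delta_k$ and $n_{k-1}m_k-m_{k-1}n_k=1$ for $k\geq4$. In particular the slopes $n_k/m_k$ decrease strictly. Put $w_j(p,q)=n_jp+m_jq$.

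\emph{Orders of poles.} Fix $j\geq5$. Let $d_j$ denote the order of the pole along $x_j=0$; it is the same in both clusters containing $x_j$. By \eqref{eq:P}, all monomials are subtraction-free in all clusters, so leading terms do not cancel. Thus, for every monomial $Z$,
\begin{equation}\label{eq:pole}
d_j(Z)=d_j(x^{-d(Z)})+\max_{\Lambda_Z}w,\qquad w(p,q)=b\,d_j(x_1)\,p+c\,d_j(x_2)\,q.
\end{equation}
We claim that $w$ is a positive multiple of $w_j$. Since $d_j(x_i)\geq0$ for $i\neq j$, the exchange relations show that $d_j(x_{i-1})+d_j(x_{i+1})=b_id_j(x_i)$ if and only if $i\neq j$. Let $\eta(m,n)=w(m,0)-w(0,n)$. By \eqref{eq:pole}, for $i\geq4$ the linear form $\eta$ has strictly opposite signs at $\delta_{i-1}$ and $\delta_{i+1}$ exactly when $i=j$. As the slopes are monotone, the cases $i=j-1,j,j+1$ force $\eta(\delta_j)=0$. Since $w$ is nonzero with nonnegative coefficients, the claim follows.

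\emph{An intermediate monomial.} Let $(m,n)$ be the size of $\Gamma_P$, and let $(r,s)$ be as in the definition of $Q\preceq P$. Put
$$S=(\Lambda_Q+(r,s))\cup J(m,n)\subset\Lambda_P,\qquad\mu_j=\max_Sw_j.$$
For $5\leq j\leq K$, the lines $w_j=\mu_j$ and $w_{j+1}=\mu_{j+1}$ meet in a lattice point $\xi_j$. We have $\xi_5=(m,0)$ and $\xi_K=(0,n)$. For $6\leq j\leq K$, write $\xi_j-\xi_{j-1}=e'_j(-m_j,n_j)$ with $e'_j\in\Z$. Then $e'_j\geq0$, because the line $w_j=\mu_j$ contains a point of $S$, and this point satisfies $w_{j\pm1}\leq\mu_{j\pm1}$.

Let $P'=\prod_jx_j^{e'_j}$. Its polygon is cut out in the quadrant by the inequalities $w_j\leq\mu_j$, $6\leq j\leq K$, so $S\subset\Lambda_{P'}\subset\Lambda_P$. Moreover $d(P')=d(P)$, and therefore $Q\preceq P'\preceq P$. Proposition \ref{prop:equal} applies to $P-P'$. It suffices to show that it also applies to $P'-Q$.

Let $k$ and $l$ be the smallest and the largest index of a factor of $P'$. If $l\leq k+2$, then $d_{k+1}(P')\leq0$, and we use the cluster $(x_{k+1},x_{k+2})$. Suppose that $l\geq k+3$. For $k<j<l$, the maximum $\mu_j$ of $w_j$ on $\Lambda_{P'}$ is attained at neither $(m,0)$ nor $(0,n)$. It is therefore attained on $\Lambda_Q+(r,s)$, and \eqref{eq:pole} gives $d_j(Q)=d_j(P')$. Taking $j=k+1,k+2$, we see that $P'$ and $Q$ have the same vector $d$ in the cluster $(x_{k+1},x_{k+2})$.
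\end{proof}

\begin{exmp}
Let $(b,c)=(2,3)$. For $P=x_0x_3^2$ and $Q=x_4$, the polygons are the rectangle $[0,1]\times[0,2]$ and its lower triangle. The spaces $V_{\Gamma_P}(1,1)$ and $V_{\Gamma_P}(1,2)$ have dimensions $2$ and $1$, those of $\Gamma_Q$ vanish, and all the other spaces agree. Accordingly
$$x_0x_3^2-x_4=2x_2^2+x_2^5.$$
Imaginary greedy elements also occur: $x_0x_3-x_1x_2^2=x[1,1]$. The first condition in (d) cannot be dropped, since $x_1/(x_0x_2)$ is bounded while $x_0x_2-x_1=1-x_1+x_1^2$.

Now let $b=c\geq2$, $P=(x_{-1}x_3)^b$ and $Q=x_{-2}x_4$. Both polygons have the vertices $(0,0)$, $(b^2,0)$ and $(0,2b)$. The fourth vertex is $(b^2,b)$ for $P$ and $(b^2-1,b)$ for $Q$. Hence $(x_{-1}x_3)^b-x_{-2}x_4$ is a sum of greedy elements.
\end{exmp}

\begin{exmp}\label{exmp:three}
Consider the coefficient-free cluster algebra of the quiver $1\rightrightarrows2\to3\to1$, with initial cluster $(t_1,t_2,t_3)$. Single mutations, and the sequence of mutations at $3,1,2$, give the cluster variables
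$$t_1'=\frac{t_3+t_2^2}{t_1},\quad t_2'=\frac{t_3+t_1^2}{t_2},\quad t_3'=\frac{t_1+t_2}{t_3},\quad t=\frac{(t_1+t_2)^2+t_3}{t_1t_2t_3}.$$
Let $P=t_1't_2't_3'$ and $Q=t_3^2\,t\,t_3'$. Every Laurent monomial of $Q$ occurs in $P$. The ratio $Q/P$ is at most $2$ on $\R^3_{>0}$, and it is a function of the exchange ratios $t_1/t_2$ and $t_3/t_1^2$. Thus the analogues of (c) and (d) hold. Yet
$$P-Q=\frac{(t_1t_2-2t_3)(t_1+t_2)}{t_3}$$
has negative coefficients.
\end{exmp}

\end{document}
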